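\documentclass[12pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bigOh}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Shortest addition chains]{Shortest addition chains: Remainder term and distribution function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The length $\ell(n)$ of a shortest addition chain is analyzed for integers $n$
in $[2^m,2^{m+1})$. It is shown that
$\ell(n)\le m+m/\log_2 m+\bigOh(m/\log^2 m)$ holds for every such $n$. This
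removes the term of order $m\log\log m/\log^2m$ from the bound given by
Brauer's method of 1939. For almost all $n$, the new bound is attained up to
its error term, even if subtractions are allowed.

The number of these integers with $\ell(n)\le m+r$ is shown to be
$\min\{2^m,m^r\}$ up to a factor $2^{\bigOh(r)}$, uniformly in all positive
integers $m$ and $r$. The problem of refining the estimates for $\ell(n)$ and
its distribution was posed by Erd\H{o}s. For a restricted range of $r$ below
the typical value, the counting estimate was recently obtained by De Koninck,
Doyon and Verreault.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:in}

The number of multiplications needed to compute a power $x^n$ is one of the
oldest measures of complexity. It equals the length $\ell(n)$ of a shortest
addition chain for $n$, see Scholz~\cite{Scholz}. There are lower bounds in
terms of the binary sum of digits (cf.~\cite{Schoenhage}), extensions to
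several powers and monomials (cf.~\cite{Yao}, \cite{Pippenger}) and a variant
with subtractions, which is used for elliptic curves (cf.~\cite{Morain-Olivos}).
Surveys are given in \cite[Section~4.6.3]{Knuth} and \cite[Section~C6]{Guy}.

Throughout, $\log$ is the logarithm to base $2$. For $2^m\le n<2^{m+1}$, the
method of Brauer~\cite{Brauer}, with the best choice of its parameter, gives
\begin{equation}\label{eq:brauer}
  \ell(n)\le m+\frac{m}{\log m}+(2+o(1))\frac{m\log\log m}{\log^2m}.
\end{equation}
Erd\H{o}s~\cite{Erdos} proved that $\ell(n)=m+(1+o(1))m/\log m$ for almost all
$n$. He asked for a more accurate estimate and, in particular, for an
asymptotic distribution function.

Here we show that the third term of~\eqref{eq:brauer} is not present in the
true asymptotic behavior of $\ell(n)$. We also study the distribution through
the counting function
\begin{equation*}
  F(m,r)=\#\{n\mid 2^m\le n<2^{m+1},\ \ell(n)\le m+r\}.
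\end{equation*}
In summary, we prove the following.
\begin{itemize}
\item Every $n$ with $2^m\le n<2^{m+1}$ satisfies
  \begin{equation*}
    \ell(n)\le m+\frac{m}{\log m}+\bigOh\Big(\frac{m}{\log^2m}\Big)
  \end{equation*}
  (Theorem~\ref{thm:length}). Equality holds for almost all $n$
  (Corollary~\ref{cor:normal}).
\item There is a constant $C$ with
  \begin{equation*}
    \min\{2^m,(m/C)^r\}\le F(m,r)\le (Cm)^r
  \end{equation*}
  for all positive integers $m$ and $r$ (Theorems~\ref{thm:upper}
  and~\ref{thm:lower}).
\item Both statements also hold for chains with subtractions.
\item The least integer requiring $t$ steps and the number of integers
  reachable in $t$ steps both have logarithm $t-t/\log t+\bigOh(t/\log^2t)$
  (Corollary~\ref{cor:extremal}).
\end{itemize}

The closest earlier results compare with ours as follows.
\begin{itemize}
\item V.~V.~Kochergin and D.~V.~Kochergin~\cite{KK-exp} proved a lower bound
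  for almost all $n$ which has the shape of~\eqref{eq:brauer}, with $-2$ in
  place of $2$. Corollary~\ref{cor:normal} shows that the correct coefficient
  is $0$.
\item De Koninck, Doyon and Verreault introduced $F(m,r)$ in~\cite{DDV1}.
  In~\cite{DDV2}, they prove $F(m,r)\le(Cm)^r$ for $r>m^{0.9}$. For chains
  without subtractions, the lower bound in Corollary~\ref{cor:normal} already
  follows from their result. Theorem~\ref{thm:upper} removes the restriction
  on $r$ and admits subtractions.
\item In the same paper, they prove $F(m,r)\ge(m/C_\varepsilon)^r$ for
  $m^{0.9}<r\le(1-\varepsilon)m/\log m$, with $\varepsilon>0$ fixed. In this
  range, only $2^{(1-\varepsilon+o(1))m}$ integers are counted, so no upper
  bound for a typical $n$ results. Theorem~\ref{thm:lower} holds for all $r$,
  including those for which $F(m,r)$ reaches $2^m$.
\end{itemize}

It is instructive to compare addition with concatenation. Brauer's method
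computes a table of short binary words and then concatenates entries of this
table. Each entry costs a step, which limits the table to about $m/\log^2m$
entries. The factor $\log^2m$ causes the coefficient $2$ in~\eqref{eq:brauer}.
For concatenation, this loss cannot be avoided: the hardest binary words of
length $m$ need
\begin{equation*}
  \frac{m}{\log m}+(2+o(1))\frac{m\log\log m}{\log^2m}
\end{equation*}
concatenations, see~\cite{KK-words}.

We recover one factor $\log m$ by using the intermediate results of the chain
as its table, in the spirit of Ziv and Lempel~\cite{Ziv-Lempel}. The number of
odd intermediate results has order $m/\log m$. We recover the other factor by
adding these long numbers at freely chosen, overlapping positions. This only
helps if the resulting sums are mostly distinct, whereas the intermediate
results are dictated by $n$. We therefore perturb them by random numbers, which
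are inserted into the chain and compensated shortly afterwards.

The notions and the precise statements are collected in
Section~\ref{sec:results}. The construction just outlined is carried out in
Section~\ref{sec:length}. Sections~\ref{sec:upper} and~\ref{sec:lower} treat
the upper and the lower bound for the distribution function.

\section{Results}\label{sec:results}

After fixing the terminology, we formulate the bound for the length, the two
bounds for the distribution function, and their consequences.

\subsection{Notions}
An \emph{addition chain} of length $l$ is a sequence $a_0=1$, $a_1$, \dots,
$a_l$ of positive integers in which each $a_i$ with $i\ge1$ is the sum of two
earlier elements, not necessarily distinct. It is a chain \emph{for $n$} if
$n$ is one of its elements, and $\ell(n)$ is the least length of such a chain.
Requiring the chain to be increasing and to end with $n$ does not change
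$\ell(n)$. The \emph{binary method} computes an integer with $b$ binary digits
from $1$ in at most $2b$ steps.

In an \emph{addition--subtraction chain}, an element may also be the
difference of two earlier elements. We write $\ell^\pm(n)$ for the
corresponding least length and $F^\pm(m,r)$ for the corresponding counting
function. Thus $\ell^\pm(n)\le\ell(n)$ and $F(m,r)\le F^\pm(m,r)$.

All constants, including the $\bigOh$-constants, are absolute.

\subsection{Length of Shortest Chains}
Our main result holds for every integer.

\begin{theorem}\label{thm:length}
There is a constant $C_1>0$ such that
\begin{equation*}
  \ell(n)\le m+\frac{m}{\log m}+C_1\frac{m}{\log^2m}
\end{equation*}
for all integers $m\ge2$ and $2^m\le n<2^{m+1}$.
\end{theorem}

Section~\ref{sec:length} is devoted to its proof.

\subsection{Distribution Function}
If $n$ is chosen uniformly from $[2^m,2^{m+1})$, then $r\mapsto2^{-m}F(m,r)$
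is the distribution function of $\ell(n)-m$.

\begin{theorem}\label{thm:upper}
There is a constant $C_2\ge2$ such that
\begin{equation*}
  F^\pm(m,r)\le(C_2m)^r
\end{equation*}
for all positive integers $m$ and $r$.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is a constant $C_3>0$ such that
\begin{equation*}
  F(m,r)\ge\min\{2^m,(m/C_3)^r\}
\end{equation*}
for all positive integers $m$ and $r$.
\end{theorem}

These theorems are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\subsection{Normal Order and Extremal Values}
Theorems~\ref{thm:length} and~\ref{thm:upper} together determine the normal
and the maximal order of $\ell(n)$ with the same precision.

\begin{corollary}\label{cor:normal}
For large $m$, all integers $n\in[2^m,2^{m+1})$ with at most
$2^{m-m/(2\log m)}$ exceptions satisfy
\begin{equation*}
  \ell(n)=m+\frac{m}{\log m}+\bigOh\Big(\frac{m}{\log^2m}\Big).
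\end{equation*}
The maximum of $\ell$ on this interval has the same expansion. Both assertions
also hold for $\ell^\pm$.
\end{corollary}

Let $n_{\min}(t)$ be the least $n$ with $\ell(n)\ge t$; this is the function
$c(t)$ of~\cite{Knuth}. As in~\cite{DDV1}, let $H(t)$ be the number of
integers $n$ with $\ell(n)\le t$.

\begin{corollary}\label{cor:extremal}
As $t\to\infty$, both $\log n_{\min}(t)$ and $\log H(t)$ are equal to
\begin{equation*}
  t-\frac{t}{\log t}+\bigOh\Big(\frac{t}{\log^2t}\Big).
\end{equation*}
\end{corollary}

Both corollaries are derived at the end of Section~\ref{sec:upper}.

\begin{remark}
Our results confine the bulk of the distribution to a window of length
$\bigOh(m/\log^2m)$. We do not determine a coefficient of $m/\log^2m$, and we
do not obtain a limit law inside this window. That part of the question of
Erd\H{o}s remains open.
\end{remark}

\section{Length of Shortest Chains --- Proof of Theorem~\ref{thm:length}}
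\label{sec:length}

We produce the digits of $n$ in blocks. Section~\ref{sec:horner} defines
dictionaries, which are sets from which every block can be assembled cheaply.
In Section~\ref{sec:dictionary}, we show that arbitrary odd numbers yield a
good dictionary after a random perturbation. In Section~\ref{sec:chain}, we
build a chain whose intermediate results are perturbed in this way.

We may assume that $m$ is large. We set
\begin{equation*}
  k=\ceil{\log m},\qquad L=k^2,\qquad K=(k+1)L,\qquad M=\ceil{\sqrt m\,},
\end{equation*}
and we write $I_g$ for the open interval $((g-1)L,(g+1)L)$, where
$1\le g\le k$. These intervals are contained in $(0,K)$.

\subsection{Horner Schemes and Dictionaries}\label{sec:horner}
A \emph{term} is a pair $(w,\pi)$ of integers, consisting of an \emph{entry}
$w\ge1$ and a \emph{position} $\pi\ge0$. The \emph{value} of a finite family
$\calT$ of terms, with repetitions allowed, is
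$\sum_{(w,\pi)\in\calT}2^\pi w$. A position is \emph{active} for $\calT$ if
the sum of the entries at this position is odd.

Suppose that all positions of $\calT$ are less than $y$ and that a chain
contains a number $A$ as well as all entries of $\calT$. Starting from $A$, for
$\pi=y-1$, \dots, $0$, we double the current number and then add the entries at
position $\pi$ one by one. This \emph{Horner scheme} takes $y+|\calT|$ steps
and produces the numbers
\begin{equation}\label{eq:horner}
  x_\pi=2^{y-\pi}A+\sum_{\substack{(w,\pi')\in\calT\\ \pi'\ge\pi}}
  2^{\pi'-\pi}w\qquad(0\le\pi<y).
\end{equation}
The number $x_\pi$ is odd if and only if $\pi$ is active.

\begin{definition}\label{def:dictionary}
A set $W$ of positive integers is a \emph{dictionary of cost $t$} if every
residue class modulo $2^K$ contains the value of a family $\calT$ such that
\begin{enumerate}
\item $\calT$ has at most $t$ terms, with entries in $W$ and positions in
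  $[0,K)$,
\item each of $I_1$, \dots, $I_k$ contains at least $k$ active positions.
\end{enumerate}
\end{definition}

Because of the second condition, using a dictionary creates many odd chain
elements. The next dictionary will be made from them.

\subsection{Construction of a Dictionary}\label{sec:dictionary}
In this subsection, we fix the following data.
\begin{itemize}
\item A set $E$ of $D$ pairs $(c,\sigma)$, each consisting of a \emph{label}
  $c\in\{1,\dots,M\}^2$ and an integer $1\le\sigma<L$. We assume that
  $m^{1/3}\le Dk\le m$ and that each label occurs in at most $k/40$ pairs.
\item An odd positive integer $z(c,\sigma)$ for each $(c,\sigma)\in E$.
\end{itemize}
Given integers $R_1$, \dots, $R_M$, $R'_1$, \dots, $R'_M$ in $[1,2^K]$, which
we call \emph{masks}, we put $N_c=R_{c_1}+R'_{c_2}$ for $c=(c_1,c_2)$.

\begin{lemma}\label{lem:dictionary}
There are masks and a set $T$ of $\bigOh(kM)$ integers in $[1,2^K]$ such that
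\begin{equation*}
  \{z(c,\sigma)+2^\sigma N_c\mid(c,\sigma)\in E\}\cup T
\end{equation*}
is a dictionary of cost $K/\log(Dk)+\bigOh(k)$.
\end{lemma}

For the proof, we exhibit many families of terms and show that their values
rarely coincide. Let $h=\ceil{L/\log(Dk)}$. Then
\begin{equation}\label{eq:h}
  k\le h\le4k,\qquad 2^L\le(Dk)^h\le2^{L+k}.
\end{equation}

A \emph{choice in group $g$}, for $1\le g\le k$, is a triple
$\tau=(c,\sigma,q)$ with $(c,\sigma)\in E$ and an integer $q$ satisfying
$gL\le q<(g+1)L$. It stands for the term with entry $z(c,\sigma)+2^\sigma N_c$
and position $\pi(\tau)=q-\sigma$. We call $(c,q)$ the \emph{skeleton} of
$\tau$ and
\begin{equation*}
  P(\tau)=\{q-\sigma'\mid(c,\sigma')\in E\}
\end{equation*}
its \emph{shadow}. The shadow depends only on the skeleton. It has at most
$k/40$ elements, and $\pi(\tau)\in P(\tau)\subseteq I_g$. A choice is
determined by its skeleton and its position.

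Two choices $\tau=(c,\sigma,q)$ and $\tau'=(c',\sigma',q')$ are
\emph{compatible} if
\begin{equation*}
  q\ne q',\qquad \pi(\tau)\notin P(\tau'),\qquad \pi(\tau')\notin P(\tau).
\end{equation*}
In particular, compatible choices have different positions. A
\emph{configuration} is a set of pairwise compatible choices with exactly $h$
choices in each of the $k$ groups. Let $\calC$ be the set of configurations.
It does not depend on the masks. The value of the family of terms belonging to
$\Phi\in\calC$ is
\begin{equation}\label{eq:value}
  S(\Phi)=\sum_{(c,\sigma,q)\in\Phi}2^{q-\sigma}z(c,\sigma)
  +\sum_{(c,\sigma,q)\in\Phi}2^qN_c.
\end{equation}

\begin{lemma}\label{lem:configurations}
We have $|\calC|\ge2^{K-13L}$. Each group has at most $2^{L+7k}$ subsets
consisting of $h$ choices.
\end{lemma}
\begin{proof}
We select the choices one at a time, in increasing order of the groups. Choices
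whose groups differ by at least $2$ are always compatible. Hence at most $2h$
earlier choices restrict the next one. For fixed $(c,\sigma)$, each of them
excludes at most $1+k/20$ values of $q$. As $2h(1+k/20)\le L/2$ for large $k$,
at least $DL/2$ choices remain. By~\eqref{eq:h},
\begin{equation*}
  |\calC|\ge\Big(\frac{(DL/2)^h}{h!}\Big)^k\ge\Big(\frac{Dk}{8}\Big)^{hk}
  \ge2^{kL-12L}=2^{K-13L}.
\end{equation*}
The second assertion follows from
$\binom{DL}{h}\le(\mathrm{e}Dk)^h\le\mathrm{e}^{4k}2^{L+k}$.
\end{proof}

For $\Phi$, $\Phi'\in\calC$, let $g(\Phi,\Phi')$ be the first group in which
their sets of skeletons differ. If there is no such group, let
$g(\Phi,\Phi')=k+1$. Sorting pairs by their first point of divergence is
familiar from the analysis of random convolutional codes (cf.~\cite{Viterbi}).
In our situation, the masks only separate different skeletons. Choices with the
same skeleton are separated by the compatibility condition.

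\begin{lemma}\label{lem:collision}
Let $\Phi$, $\Phi'\in\calC$ and $g=g(\Phi,\Phi')$.
\begin{enumerate}
\item If $S(\Phi)\equiv S(\Phi')\pmod{2^K}$ for some masks, then $\Phi$ and
  $\Phi'$ have the same choices in the groups $1$, \dots, $g-2$.
\item If the masks are independent and uniformly distributed, then this
  congruence has probability at most $2^{-(k-g)L}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Assume that $\Phi$ and $\Phi'$ differ in one of these groups. Let $\pi_0$
be the least position of a choice in their symmetric difference. Then
$\pi_0<(g-1)L<K$, so every choice with position $\pi_0$ lies in a group less
than $g$.

Suppose that both $\tau\in\Phi\setminus\Phi'$ and $\tau'\in\Phi'\setminus\Phi$
have position $\pi_0$. By the definition of $g$, some $\tau''\in\Phi$ has the
same skeleton as $\tau'$. Then $\pi(\tau)\in P(\tau')=P(\tau'')$, and
compatibility in $\Phi$ forces $\tau=\tau''$. Thus $\tau$ and $\tau'$ have the
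same skeleton and the same position, which contradicts $\tau\ne\tau'$.

Therefore exactly one choice in the symmetric difference has position $\pi_0$.
Since all $z(c,\sigma)$ are odd, the first sums in~\eqref{eq:value} for $\Phi$
and $\Phi'$ differ by an odd multiple of $2^{\pi_0}$. The second sums differ
by a multiple of $2^{gL}$. Hence the congruence fails.

(2) There is nothing to prove for $g=k+1$. Otherwise, let $q_0<(g+1)L$ be
minimal such that some skeleton $(c,q_0)$ occurs in exactly one of the two
configurations, say in $\Phi$. Each configuration has at most one choice with
$q=q_0$. So $\Phi'$ has either no such choice, or one with a label $c'\ne c$.
In the latter case, we may assume $c'_1\ne c_1$ by symmetry. In both cases,
the coefficient of $R_{c_1}$ in $S(\Phi)-S(\Phi')$ is an odd multiple of
$2^{q_0}$. Given all other masks, the congruence therefore has probability at
most $2^{-(K-q_0)}\le2^{-(k-g)L}$.
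\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dictionary}]
Choose the masks at random and fix $\Phi\in\calC$. By
Lemmas~\ref{lem:configurations} and~\ref{lem:collision}, the expected number
of $\Phi'\in\calC$ with $S(\Phi')\equiv S(\Phi)\pmod{2^K}$ is at most
\begin{equation*}
  \sum_{g=1}^{k+1}2^{(L+7k)(k-g+2)}\,2^{-(k-g)L}
  \le(k+1)2^{2L+7k(k+1)}\le2^{10L}.
\end{equation*}
We fix masks for which at most $2^{10L}|\calC|$ ordered pairs of configurations
have congruent values. Let $X\subseteq\integers/2^K\integers$ be the set of
residues of the $S(\Phi)$. The Cauchy--Schwarz inequality gives
\begin{equation*}
  |X|\ge2^{-10L}|\calC|\ge2^{K-23L}.
\end{equation*}

The missing residues are covered by random translates
(cf.~\cite{Erdos-Renyi}). If a subset of $\integers/2^K\integers$ has density
$\alpha$, then the union of $M$ independent uniform translates has expected
density
\begin{equation*}
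  1-(1-\alpha)^M\ge\tfrac12\min\{\alpha M,1\}.
\end{equation*}
Starting with $X$ and repeating this $\ceil{23L/\log(M/2)}=\bigOh(k)$ times, we
reach density at least $1/2$. After one more round, the expected number of
missing residues is at most $2^{K-M}<1$. Thus there are $s=\bigOh(k)$ sets
$T_1$, \dots, $T_s$ of at most $M$ integers in $[1,2^K]$ such that
$X+T_1+\dots+T_s$ contains all residues. Let $T$ be their union.

Every residue class is now represented by the $hk$ terms of a configuration
together with $s$ terms at position $0$. Their number is at most
$K/\log(Dk)+\bigOh(k)$. The terms of the configuration have odd entries and
distinct positive positions, so all these positions are active. The $h\ge k$
positions of group $g$ lie in $I_g$.
\end{proof}

\subsection{Construction of the Chain}\label{sec:chain}
Let $2^m\le n<2^{m+1}$ and put
\begin{equation*}
  J=\Big\lfloor\frac{\log m}{2}\Big\rfloor,\qquad
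  m_i=2^iK\Big\lfloor\frac{m}{2^JK}\Big\rfloor\quad(0\le i\le J).
\end{equation*}
Then $\sqrt m-K\le m_0\le2\sqrt m$ and $0\le m-m_J\le K\sqrt m$. Let $A_i+1$ be
the integer formed by the $m_i$ leading binary digits of $n$. For $i\ge1$, we
have
\begin{equation}\label{eq:A}
  A_i=2^{m_{i-1}}A_{i-1}+Z_i\qquad\text{with}\qquad
  2^{m_{i-1}}-1\le Z_i<2^{m_{i-1}+1}.
\end{equation}

Let $t_j=K/\log(m_j/400)+C_0k$, where $C_0$ is the $\bigOh$-constant of the
cost in Lemma~\ref{lem:dictionary}. We say that a chain has \emph{reached
stage $i$} if it contains $A_i$ and, for each $0\le j\le i$, a dictionary
$W_j$ of cost $t_j$ whose elements are less than $2^{m_j}$.

\begin{lemma}\label{lem:stage}
Stage $2$ can be reached in $\bigOh(kKM)$ steps. For $3\le i\le J$, a chain
which has reached stage $i-1$ can be extended to reach stage $i$ by at most
\begin{equation}\label{eq:stage-cost}
  m_{i-1}+\sum_{j=1}^{i-2}\frac{m_jt_{j-1}}{K}+\frac{m_i}{L}+\bigOh(kKM)
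\end{equation}
further steps.
\end{lemma}
\begin{proof}
For stage $2$, apply Lemma~\ref{lem:dictionary} to $\floor{m_0/k}$ pairs
$(c,1)$ with distinct labels and $z(c,1)=1$. The resulting dictionary has
$\bigOh(kM)$ elements, all less than $2^{K+3}$, and it serves as $W_0$, $W_1$
and $W_2$. We compute its elements and $A_2$ by the binary method.

Now let $i\ge3$ and $y=m_{i-1}$. We construct a family of terms with value
$Z_i$ and apply the Horner scheme to it.

\emph{Masking terms.} Divide $[0,m_{i-2})$ into \emph{cells}
$[\nu L,(\nu+1)L)$ and give the cells distinct labels. This is possible
because $M^2\ge m$. For the cell with number $\nu$ and label $c$, we use the
four terms
\begin{equation*}
  \big(R,(\nu+1)L\big)\quad\text{and}\quad\big(2^L(2^{K+1}-R),\nu L\big)
  \qquad\text{for }R=R_{c_1}\text{ and }R=R'_{c_2}.
\end{equation*}
The masks will be chosen later. Whatever they are, these four terms have the
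value $2^{(\nu+1)L+K+2}$. So there are $m_i/L$ masking terms, and their total
value $V$ does not depend on the masks. We have
$V\le2^{m_{i-2}+K+3}\le2^{y-2}$.

\emph{Main terms.} Divide $[0,y-m_1)$ into the \emph{zones}
$[y-m_{j+1},y-m_j)$ for $j=i-2$, \dots, $1$. Divide zone $j$ into $m_j/K$
\emph{blocks} of the form $[bK,(b+1)K)$. We process the blocks in increasing
order of $b$, starting with the remainder $Z_i-V$. When a block of zone $j$ is
reached, the remainder has the form $2^{bK}Y$. We take a family for the residue
class of $Y$ from the dictionary $W_{j-1}$, increase its positions by $bK$, and
subtract its value. The new remainder is divisible by $2^{(b+1)K}$.

A term used in zone $j$ has value less than $2^{y-m_j+m_{j-1}}\le2^{y-m_0}$,
and fewer than $m$ terms are used altogether. Hence at most $2^{y-2}$ is
subtracted. By~\eqref{eq:A}, the final remainder is $2^{y-m_1}Y$ with
$0\le Y<2^{m_1+1}$. It is the value of at most $m_1+2$ terms with entry $1$
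and positions in $[y-m_1,y)$. We include these among the main terms. No main
term depends on the masks of the present stage.

\emph{The new dictionary.} The main terms and the masking terms together have
value $Z_i$. Consider their Horner scheme with $A=A_{i-1}$, which ends with
$x_0=A_i$.

Zone $i-2$ is the interval $[0,m_{i-2})$. For each of its blocks and each odd
$g\le k$, select $\floor{k/40}$ positions in $bK+I_g$ which are active for the
main terms and not divisible by $L$. They exist by
Definition~\ref{def:dictionary}. Each cell contains at most $k/40$ selected
positions. Their total number
\begin{equation*}
  D=\frac{m_{i-2}}{K}\Big\lceil\frac k2\Big\rceil
  \Big\lfloor\frac{k}{40}\Big\rfloor
\end{equation*}
satisfies $m_i/400\le Dk\le m_i$.

Let $\pi$ be a selected position in the cell with number $\nu$ and label $c$,
and put $\sigma=(\nu+1)L-\pi$, so that $1\le\sigma<L$. The sum
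in~\eqref{eq:horner} contains all four masking terms of each higher cell and
none of those of a lower cell. From cell $\nu$, it contains exactly the two
terms at position $(\nu+1)L$. Consequently,
\begin{equation*}
  x_\pi=z(c,\sigma)+2^\sigma N_c
\end{equation*}
with a positive integer $z(c,\sigma)$ which does not depend on the masks. No
masking term has position $\pi$, so $x_\pi$ and hence $z(c,\sigma)$ are odd.

We apply Lemma~\ref{lem:dictionary} to these data, and only now fix the masks
and the set $T$. The selected $x_\pi$ and $T$ form a dictionary $W_i$ of cost
$t_i$. Its elements are less than $2^{m_i}$ because $x_\pi\le A_i$.

To extend the chain, we first compute the entries of the masking terms and the
elements of $T$ by the binary method. These are $\bigOh(kM)$ different numbers
with $\bigOh(K)$ digits. Then we run the Horner scheme. The total number of
steps is bounded by~\eqref{eq:stage-cost}.
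\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
After stage $J$, we add $1$ to $A_J$ and append the remaining $m+1-m_J$ digits
of $n$ by the binary method. This takes $\bigOh(KM)$ steps.

For $1\le j\le J$, the quantity $\log(m_{j-1}/400)$ equals
$\log m-(J-j)+\bigOh(1)$ and is at least $k/3$. Therefore
\begin{equation*}
  \frac{t_{j-1}}{K}=\frac{1}{\log m}+\bigOh\Big(\frac{J-j+1}{k^2}\Big).
\end{equation*}
We sum~\eqref{eq:stage-cost} over $i$ and use $\sum_{j\le i-2}m_j\le m_{i-1}$,
$\sum_{i\le J}m_{i-1}\le m$ and $m_j\le2^{j-J}m$. This gives
\begin{equation*}
  \ell(n)\le m+\frac{m}{\log m}
  +\bigOh\Big(\frac{m}{k^2}\sum_{j=1}^{J}2^{j-J}(J-j+1)^2\Big)+\bigOh(JkKM).
\end{equation*}
The sum over $j$ is bounded, and $JkKM=\bigOh(k^5\sqrt m)$.
\end{proof}

\section{Counting Short Chains --- Proof of Theorem~\ref{thm:upper}}
\label{sec:upper}

Counting all chains would not give the theorem, because an addition can often
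be moved along a run of doublings without changing the result. In~\cite{DDV1}
and~\cite{DDV2}, this redundancy is removed by a normal form for chains. We
instead describe the elements only up to powers of $2$, and we record the
lengths of the runs only approximately.

Section~\ref{sec:levels} singles out at most $r$ steps which are expensive to
describe. Section~\ref{sec:nodes} contracts the runs of doublings, and
Section~\ref{sec:encoding} counts the descriptions.

For $r>m$, the theorem is trivial. So let $r\le m$, and fix an
addition--subtraction chain of length $l\le m+r$ for some $n\in[2^m,2^{m+1})$.

\subsection{Levels}\label{sec:levels}
For $i\ge1$, write $a_i=\pm a_{p(i)}\pm a_{s(i)}$ with $p(i)$, $s(i)<i$.
Define $b_0=1$ and $b_i=\max\{a_i,b_{p(i)},b_{s(i)}\}$. If we sort the elements
by $b_i$ and keep the order in case of ties, we again obtain a chain. Thus we
may assume that $b_0\le\dots\le b_l$ and $s(i)\le p(i)$. Then $b_l\ge2^m$ and
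\begin{equation}\label{eq:b}
  b_{p(i)}\le b_i\le b_{p(i)}+b_{s(i)}\le2b_{p(i)}\le2b_{i-1}.
\end{equation}
We call $i$ a \emph{doubling} if $s(i)=i-1$. As the elements are positive,
this implies $a_i=2a_{i-1}$.

For $\theta\in[0,1)$, the \emph{level} of $i$ is
$\lambda_i=\floor{\theta+\log b_i}$. An index $i\ge1$ is \emph{big} if
$\lambda_i=\lambda_{i-1}+1$ and \emph{small} if $\lambda_i=\lambda_{i-1}$.
By~\eqref{eq:b}, there are no other cases. Since $\lambda_0=0$ and
$\lambda_l\ge m$, at most $r$ indices are small. We put
$d_i=\lambda_i-\lambda_{s(i)}$.

The first assertion of the next lemma is a weak form of a classical estimate
(cf.~\cite[Section~4.6.3]{Knuth}).

\begin{lemma}\label{lem:theta}
At most $5r$ indices $i\ge1$ are not doublings. For a suitable $\theta$, the
sum of the $d_i$ over all big indices which are not doublings is at most $20r$.
\end{lemma}
\begin{proof}
The numbers $\delta_i=1-\log(b_i/b_{i-1})$ are non-negative, and their sum is
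$l-\log b_l\le r$. If $i$ is not a doubling, then $i\ge2$ and
$b_i\le b_{i-1}+b_{i-2}\le3b_{i-2}$. Hence
$\delta_{i-1}+\delta_i\ge2-\log3>2/5$. Summing over these $i$ proves the first
assertion.

Now let $\theta$ be uniformly distributed, fix $i$, and put
$x=b_{s(i)}/b_i\le1$. By~\eqref{eq:b}, the probability that $i$ is big is
\begin{equation*}
  \log\frac{b_i}{b_{i-1}}\le\log\Big(1+\frac{b_{s(i)}}{b_{i-1}}\Big)
  \le\log(1+2x)\le3x.
\end{equation*}
We always have $d_i\le1+\log(1/x)$. Since $3x(1+\log(1/x))\le4$ on $(0,1]$,
the expected value of the sum in question is at most $4\cdot5r$.
\end{proof}

From now on, $\theta$ is fixed according to Lemma~\ref{lem:theta}.

\subsection{Nodes and Layers}\label{sec:nodes}
Let $\mu_i=2^{-\lambda_i}a_i$. An index $i$ is \emph{plain} if it is a doubling
and each of $i-1$ and $i$ is the only index on its level. In this case,
$\mu_i=\mu_{i-1}$. All other indices, including $0$ and all small indices, are
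\emph{nodes}. At most $2r$ indices share their level with another index. Hence
the number $N$ of nodes satisfies
\begin{equation*}
  N\le1+5r+4r\le10r.
\end{equation*}
A big doubling has $d_i=1$, so Lemma~\ref{lem:theta} yields
\begin{equation}\label{eq:big}
  \sum_{v\text{ big node}}d_v\le30r.
\end{equation}

The \emph{node of an index} $i$ is the largest node $v\le i$. It satisfies
$\mu_v=\mu_i$. For a node $v\ne0$, let $\bar p(v)$ and $\bar s(v)$ be the nodes
of $p(v)$ and $s(v)$. Put $\alpha_v=\lambda_v-\lambda_{p(v)}$, which is $0$ or
$1$ by~\eqref{eq:b}. Then
\begin{equation}\label{eq:mu}
  \mu_0=1,\qquad
  \mu_v=\pm2^{-\alpha_v}\mu_{\bar p(v)}\pm2^{-d_v}\mu_{\bar s(v)}.
\end{equation}

Let $0=\Lambda_0<\dots<\Lambda_J$ be the levels which contain nodes, and let
$\Lambda_{J+1}=\lambda_l+1$. The $N_j$ nodes on level $\Lambda_j$ form
\emph{layer} $j$. The definition of plain indices has the following
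consequences.
\begin{itemize}
\item The node of $i$ lies in layer $j$ if and only if
  $\Lambda_j\le\lambda_i<\Lambda_{j+1}$.
\item If $v\ne0$ lies in layer $j$, then $\bar p(v)$ lies in layer
  $j-\alpha_v$.
\item Each layer contains at most one big node.
\item If $N_j\ge2$, then $\Lambda_{j+1}=\Lambda_j+1$.
\end{itemize}

\subsection{Encoding}\label{sec:encoding}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We describe $n$ by four pieces of data. For each piece, we count the
possibilities when the earlier pieces are given.

\emph{The tree.} The map $\bar p$ makes the nodes into a tree with root $0$. We
record it as an unlabeled plane tree, for some embedding, and from now on we
refer to a node by its place in this tree. For each node $v\ne0$, we record
$\alpha_v$, the signs in~\eqref{eq:mu}, and whether $v$ is big or small. We also
mark the node of an index $i$ with $a_i=n$. There are at most $4^N$ plane trees
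with $N$ vertices, so we have $2^{\bigOh(r)}$ possibilities. These data
determine the layer of each node.

\emph{The big nodes.} For each big node $v$, we record $d_v\ge1$ and
$\bar s(v)$. By~\eqref{eq:big}, there are at most $2^{30r}$ possibilities for
the $d_v$. The node $\bar s(v)$ lies $j_v$ layers below $v$, where
$1\le j_v\le d_v$. This leaves at most $\prod d_v\le2^{30r}$ possibilities for
the $j_v$.

Let $\gamma_j$ be the number of big nodes $v$ with $\bar s(v)$ in layer $j$.
These nodes lie in different layers, so their $j_v$ are distinct and have sum
at least $\gamma_j^2/2$. Thus $\sum_j\gamma_j^2\le60r$ by~\eqref{eq:big}. There
remain at most $\prod_jN_j^{\gamma_j}$ possibilities for the nodes $\bar s(v)$,
and
\begin{equation*}
  \sum_j\gamma_j\log N_j\le\sum_j2\gamma_j\sqrt{N_j}
  \le\sum_j(\gamma_j^2+N_j)\le70r.
\end{equation*}

\emph{The approximate levels.} Let $\omega=\ceil{m/r}$. We record
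$\beta_j=\floor{\Lambda_j/\omega}$ for $0\le j\le J+1$. Since
$\Lambda_{J+1}\le2m+1$, this is a non-decreasing sequence of at most $10r+1$
integers in $[0,3r]$. Again, there are $2^{\bigOh(r)}$ possibilities.

\emph{The small nodes.} For each small node $v$, we record the pair
$(\bar s(v),d_v)$. The level $\lambda_v$ is one of $\omega$ known consecutive
integers. If $\bar s(v)$ lies in layer $j$, then
$\omega\beta_j\le\lambda_{s(v)}<\omega(\beta_{j+1}+1)$. So $d_v$ can take at
most $\omega(\beta_{j+1}-\beta_j+2)$ values. As $\beta_{j+1}-\beta_j\le1$
whenever $N_j\ge2$, the number of possible pairs is at most
\begin{equation*}
  \omega\sum_jN_j(\beta_{j+1}-\beta_j+2)\le\omega(3N+3r)\le66m.
\end{equation*}
There are at most $r$ small nodes, and hence at most $(66m)^r$ possibilities.

Together, these data specify the recursion~\eqref{eq:mu}, which has no cycles.
So they determine all $\mu_v$. If $v$ is the marked node, then $n$ is the only
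number in $[2^m,2^{m+1})$ of the form $2^\lambda\mu_v$ with
$\lambda\in\integers$. We conclude that $F^\pm(m,r)\le2^{\bigOh(r)}(66m)^r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
Let $r=\floor{m/\log(2C_2m)}$. Theorem~\ref{thm:upper} gives
$F^\pm(m,r)\le2^{m-r}$, and $r\ge m/(2\log m)$ for large $m$. All integers of
the interval which are not counted by $F^\pm(m,r)$ satisfy
\begin{equation*}
  \ell(n)\ge\ell^\pm(n)>m+r
  =m+\frac{m}{\log m}+\bigOh\Big(\frac{m}{\log^2m}\Big).
\end{equation*}
Theorem~\ref{thm:length} provides the upper bound for all $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extremal}]
By Theorem~\ref{thm:length}, there is a constant $C$ such that, for large $t$,
every $n$ with $\log n\le t-t/\log t-Ct/\log^2t$ has $\ell(n)<t$. This gives
the lower bound for $n_{\min}(t)$.

Let $u=\ceil{t-t/(1+\log(C_2t))}$. For $u\le m<t$, Theorem~\ref{thm:upper}
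gives $F(m,t-m)\le(C_2t)^{t-u}\le2^u$. The only $n\ge2^t$ with $\ell(n)\le t$
is $2^t$. Hence $H(t)\le(t+2)2^u$, which is the upper bound for $H(t)$. The
other two bounds follow from $n_{\min}(t)-1\le H(t)$.
\end{proof}

\section{Integers with Short Chains --- Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}

If $m=\bigOh(r\log r)$, the theorem follows from Theorem~\ref{thm:length}.
Otherwise, the additions can be placed far apart. We again reuse intermediate
results, but now all our selections can be read off from the digits of the
result, and no masks are needed.

\begin{lemma}\label{lem:sparse}
If $m\ge400\,r\log(2r)$, then $F(m,r)\ge(m/5000)^r$.
\end{lemma}
\begin{proof}
Define $J$ by $4^{J-1}\le r<4^J$. Put $r_0=1$ and $u_1=1$, and for
$1\le i\le J$ let
\begin{equation*}
  r_i=\floor{4^{i-J}r}-\floor{4^{i-J-1}r},\qquad
  v_i=11+\Big\lfloor\frac{2^{i-J}m}{64r}\Big\rfloor,\qquad
  u_{i+1}=u_i+v_i.
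\end{equation*}
Then $r_1+\dots+r_J=r$. Since $r_i\ge\frac384^{i-J}r$ for $0\le i\le J$, we
have
\begin{equation}\label{eq:r}
  r_i\le4^{i-J}r\le11r_{i-1}\qquad(1\le i\le J).
\end{equation}
The assumption and $J\le\log(2r)$ show that $U=u_{J+1}$ satisfies
\begin{equation*}
  U\le12J+\frac{m}{32r}\le\frac{m}{16r}.
\end{equation*}
Let $B_i=4^iU$.

We build a chain in $J$ stages. Before stage $i$, it ends with an odd number
$A_{i-1}<2^{B_i}$. Moreover, it contains a set $W_{i-1}$ of $r_{i-1}$ odd
numbers, at most $A_{i-1}$, which are pairwise incongruent modulo $2^{u_i}$.
We start with $A_0=1$ and $W_0=\{1\}$.

In stage $i$, we select a sequence of $r_i$ distinct pairs $(w_t,g_t)$ with
$w_t\in W_{i-1}$ and $u_i\le g_t<u_{i+1}$. We compute
\begin{equation*}
  x_0=2^{2B_i}A_{i-1},\qquad x_t=2^{g_t}x_{t-1}+w_t\quad(1\le t\le r_i),
\end{equation*}
and we set $A_i=x_{r_i}$ and $W_i=\{x_1,\dots,x_{r_i}\}$. These numbers are
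odd. The residue of $x_t$ modulo $2^{u_i}$ determines $w_t$. The $2$-adic
valuation of $x_t-w_t$ is $g_t<u_{i+1}$ for $t\ge2$, and it is
$g_1+2B_i\ge u_{i+1}$ for $t=1$. As the pairs are distinct, the elements of
$W_i$ are pairwise incongruent modulo $2^{u_{i+1}}$. With
$G=\sum_tg_t\le r_iU\le B_i$, we also have
\begin{equation}\label{eq:gap}
  0<A_i-2^{2B_i+G}A_{i-1}<2^{B_i+G}.
\end{equation}
In particular, $A_i<2^{4B_i}=2^{B_{i+1}}$. So the construction can be
continued.

Next, we show that $A_J$ determines all selections. By~\eqref{eq:gap}, the
binary expansion of $A_i$ starts with that of $A_{i-1}$, followed by at least
$B_i$ zeros. Thus $A_{i-1}$ is the odd part of the number formed by the $B_i$
leading digits of $A_i$. By induction, $A_{i-1}$ determines the earlier stages
and hence $W_{i-1}$. Then the pairs $(w_t,g_t)$ and the numbers $x_{t-1}$ are
recovered for $t=r_i$, \dots, $1$ from residues and valuations as above.

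The chain consists of $r$ additions and at most $\floor{\log A_J}$ doublings,
and $\log A_J<B_{J+1}\le16rU\le m$. Further doublings lead to an integer
$n\in[2^m,2^{m+1})$ with odd part $A_J$ and $\ell(n)\le m+r$. Hence $F(m,r)$ is
at least the number of selections.

In stage $i$, there are $Q_i=r_{i-1}v_i$ pairs. By~\eqref{eq:r}, we have
$Q_i\ge r_i$ and $Q_i\ge8^{i-J}m/704$. The number of sequences of $r_i$
distinct pairs is at least $(Q_i!)^{r_i/Q_i}\ge(Q_i/\mathrm{e})^{r_i}$. Finally,
$\sum_i(J-i)r_i\le r\sum_{j\ge0}j4^{-j}=4r/9$. Therefore
\begin{equation*}
  F(m,r)\ge\Big(\frac{m}{704\,\mathrm{e}\,8^{4/9}}\Big)^r
  \ge\Big(\frac{m}{5000}\Big)^r.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:sparse}, we may assume $m<400\,r\log(2r)$. If $r$ is bounded,
then so is $m$, and the assertion follows from $F(m,r)\ge1$ by increasing
$C_3$. So let $r$ be large, and put
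\begin{equation*}
  m^*=\big\lfloor r\big(\log(r\log r)-C_1-1\big)\big\rfloor,\qquad
  \rho(x)=\frac{x}{\log x}+C_1\frac{x}{\log^2x}.
\end{equation*}
As $m^*\ge\frac12r\log r$, we have
\begin{equation*}
  \rho(m^*)\le\frac{m^*}{\log m^*-C_1}\le r.
\end{equation*}
The function $\rho$ is eventually increasing and $r$ is large, so $\rho(x)\le r$
for all $2\le x\le m^*$. Theorem~\ref{thm:length} now gives $F(m',r)=2^{m'}$
for $m'=\min\{m,m^*\}$; the case $m'=1$ is trivial. Multiplication by
$2^{m-m'}$ shows that $F(m,r)\ge F(m',r)$. This proves the theorem because
\begin{equation*}
  2^{m^*}\ge\big(2^{-C_1-2}\,r\log r\big)^r\ge(m/C_3)^r
\end{equation*}
for a sufficiently large constant $C_3$.
\end{proof}

\end{document}
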